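\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\Re{\mathop{\rm Re}\nolimits}
\def\vp{\varphi}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{\bf Complete Flat Surfaces with Finitely Many Isolated Singularities in Hyperbolic 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the complete flat immersions in $\H^3$ with $n\geq1$ embedded isolated singularities, for every $n$ and with no assumption on the topology or the ends. The non-compact ones are graphs over a horosphere, and there is exactly one for each choice of the projections of the singular points, of cone angles with total deficit at most $2\pi$, and of one height. The compact ones are determined by their singular sets, which we characterize.
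\end{abstract}

\section{Introduction}

Flat surfaces in $\H^3$ can be described by holomorphic data \cite{GMM}, but the complete regular ones reduce to horospheres and cylinders. Their global theory is therefore a theory of surfaces with singularities, see \cite{KUY}. The mildest singularities are the isolated points around which the surface stays embedded, and G\'alvez and Mira classified them locally in \cite{GMi}.

The global problem was taken up by Corro, Mart\'{\i}nez and Mil\'an \cite{CMM}. They considered complete embedded flat surfaces with one end and at most two singularities. They showed that one singularity forces rotational symmetry, built examples with two singularities from theta functions, and stated that there are no others. They also raised the question of complete or compact examples with any finite number of singularities.

From the intrinsic side much is now known. By the theorems of Alexandrov and Pogorelov \cite{P} in the compact case, and those of Zhao \cite{Z} and Luo, Luo and Rao \cite{LLR} in the non-compact one, a complete flat metric on the sphere or the plane with finitely many cone angles less than $2\pi$ has an essentially unique convex realization in $\H^3$. Together with Pogorelov's regularity theorem, this produces examples with many singularities. It does not say where in $\H^3$ the singular points can lie, or whether they determine the surface. For surfaces of constant positive curvature in $\R^3$, this gap between the intrinsic and extrinsic descriptions was pointed out by G\'alvez, Hauswirth and Mira \cite{GHM}. Our aim is to give the extrinsic classification for flat surfaces in $\H^3$. It is a counterpart of the description of the entire solutions of $\det D^2u=1$ with finitely many singularities in \cite{GMMi} and \cite{JX}.

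The contents are the following.

Section 2 recalls Epstein's description \cite{E} of a surface by a conformal metric at infinity, and states the results that we take from the literature.

In Section 3 we solve an obstacle problem on the ideal boundary in order to attach a convex set to each finite subset of $\H^3$ and each allowed value of the total curvature. A maximum principle for a function of two points shows that its boundary is a flat surface, regular away from the given set. We then adjust the heights of the points so as to obtain prescribed cone angles.

In Section 4 we prove that every complete flat immersion with $n\geq1$ embedded isolated singularities is one of these examples. In particular, embeddedness and the bound on the number of ends are conclusions (Theorem \ref{structure}). A compact surface is determined by its singular set, and a non-compact one by its singular set, its ideal point and its total curvature (Corollary \ref{position}). The main result is Theorem \ref{main}: \emph{given distinct points $w_1,\dots,w_n$ of a horosphere and angles $\theta_j\in(0,2\pi)$ with $\sum(2\pi-\theta_j)\leq2\pi$, there is exactly one complete flat graph with singularities of angle $\theta_j$ over the $w_j$ and a given height over $w_1$, and these graphs exhaust the non-compact case.} For $n\geq2$ the moduli space is a connected manifold with boundary of dimension $3n-3$. The case $n=2$ corrects \cite[Theorem 4.2]{CMM}, whose examples all lie on the boundary $\theta_1+\theta_2=2\pi$ (Remark \ref{correction}).

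\section{Flat surfaces in $\H^3$ and metrics at infinity}

We write the points of the half-space model as $p=(w,h)$, with $w\in\C$ and $h>0$. The ideal boundary is $\C_\infty=\C\cup\{\infty\}$. A graph $h=f(w)$ over $\C$ is a normal graph over the horosphere $h=1$. The map
$$P:\H^3\longrightarrow\R^3,\qquad P(w,h)=(w,|w|^2+h^2),$$
sends geodesics into straight lines, so it preserves convexity.

We also identify $p$ with the point $\frac1{2h}(|w|^2+h^2+1,\,2w,\,|w|^2+h^2-1)$ of the hyperboloid in Minkowski space $\R\times\C\times\R$, whose product $\la\,,\ra$ has signature $(-,+,+,+)$. The null vectors $\ell[a,b]=(|a|^2+|b|^2,2a\bar b,|a|^2-|b|^2)$ satisfy
\begin{equation}\label{null}
-\la\ell[a,b],\ell[a',b']\ra=2|ab'-a'b|^2 .
\end{equation}
Put $\ell(z)=\ell[z,1]$ and
\begin{equation}
\vp_p(z)=-\log\big(-\la p,\ell(z)\ra\big)=\log\frac{h}{|z-w|^2+h^2}.
\end{equation}
For fixed $z$, the function $p\mapsto-\vp_p(z)$ is a Busemann function, so $|\vp_p-\vp_q|\leq d(p,q)$. For fixed $p$, the metric $2e^{\vp_p}|dz|$ is the visual metric of $p$, that is, the round metric of the unit tangent sphere at $p$ carried to $\C_\infty$ along geodesic rays. One has
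\begin{equation}\label{basic}
\Delta\vp_p=-4e^{2\vp_p},\qquad D^2\vp_p\geq-\frac2{h^2}\,{\rm Id},\qquad
\vp_p(z)\leq\min\{-\log h,\,-\log(2|z-w|)\}.
\end{equation}
A function $\vp(z)$ will always stand for the conformal metric $e^{\vp}|dz|$, and it is transformed accordingly by M\"obius maps. This preserves harmonicity and superharmonicity.

Given $\vp$ of class $C^1$, define $X$ and $N$ by
\begin{equation}\label{epstein}
X+N=e^{\vp}\,\ell[z,1],\qquad X-N=e^{-\vp}\,\ell[1+z\vp_z,\vp_z].
\end{equation}
By (\ref{null}), $X(z)\in\H^3$, $N(z)$ is the unit vector at $X(z)$ pointing to $z$, and
$$\exp(-\vp_{X(z)}(\zeta))=e^{\vp(z)}|z-\zeta|^2+e^{-\vp(z)}|1+(z-\zeta)\vp_z(z)|^2 .$$
Thus \emph{$X(z)$ is the unique point $p$ such that $\vp_p$ and $\vp$ agree to first order at $z$}. Its height is $e^{\vp}/(e^{2\vp}+|\vp_z|^2)$. The map $X$ is the \emph{Epstein map} of $\vp$, see \cite{E}. The Epstein map of $\vp+t$, $t\in\R$, is $\cosh t\,X+\sinh t\,N$.

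When $\vp$ is harmonic we set
$$\mu=e^{-2\vp}(\vp_{zz}-\vp_z^2).$$
Then $|\mu|$ is M\"obius invariant and is locally the modulus of a holomorphic function. The conformal representation of flat surfaces takes the following form; it is \cite[Theorem 2.2]{CMM} with $g=z$, $u=-\vp/2$ and $F=-\vp_z$.

\begin{teo}[\cite{GMM}, \cite{KUY}]\label{rep}
If $\vp$ is harmonic, then
\begin{equation}\label{metric}
\la dX,dX\ra=e^{2\vp}|d\bar z+\mu\,dz|^2,
\end{equation}
and $X$ is an analytic flat immersion with unit normal $N$ wherever $|\mu|<1$.

Conversely, a flat immersion $\psi$ has definite second fundamental form. Let $g$ be the endpoint of the normal ray that points away from its convex side. Then $g$ is a local diffeomorphism and, in the coordinate $z=g$, $\psi$ is the Epstein map of a harmonic function with $|\mu|<1$.
\end{teo}

A unit vector $N$ at a point $p$ of a convex set $K$ is an \emph{outer normal} if $\la q,N\ra\leq0$ for all $q\in K$.

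\begin{lem}\label{half}
Let $N$ be the unit vector at $p\in\H^3$ pointing to $z\in\C$.
\begin{itemize}
\item[(a)] If $q\in\H^3$ and $\la q,N\ra\leq0$, then $\vp_q(\zeta)\leq-\log\la N,\ell(\zeta)\ra$ wherever $\la N,\ell(\zeta)\ra>0$. At $\zeta=z$ the right-hand side equals $\vp_p(z)$.
\item[(b)] If $K$ is convex and $p\in K$, then $N$ is an outer normal of $K$ if and only if $p$ maximizes $q\mapsto\vp_q(z)$ on $K$.
\end{itemize}
\end{lem}
\begin{proof}
Note that $\ell(z)=e^{-\vp_p(z)}(p+N)$. Write $\ell(\zeta)=aN+\ell'$ and $q=bN+q'$, with $\ell',q'$ orthogonal to $N$ and $a>0\geq b$. The reversed Cauchy--Schwarz inequality gives $-\la q,\ell(\zeta)\ra\geq-ab+a\sqrt{1+b^2}\geq a$. This proves (a) and one half of (b). For the other half, the derivative of $q\mapsto\vp_q(z)$ at $p$, in the direction $q+\la q,p\ra p$ of the segment $[p,q]$, is $\la q,N\ra$.
\end{proof}

\begin{defi}
Let $\Sigma$ be a connected surface without boundary and $x_1,\dots,x_n\in\Sigma$ distinct points. A continuous map $\psi:\Sigma\to\H^3$ is a complete flat immersion with $n$ embedded isolated singularities $p_j=\psi(x_j)$ if it is a flat immersion away from the $x_j$, divergent curves have infinite length, and each $x_j$ has a neighborhood that $\psi$ embeds as a surface which is not smooth at $p_j$.
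\end{defi}

Besides elementary potential theory and convexity, we shall use three known results. The first is stated in the literature for surfaces of positive curvature in $\R^3$, and we apply it through $P$.

\begin{teo}\label{known}
\begin{itemize}
\item[(a)] {\rm(\cite{GMi}; see also \cite[Appendix]{GJM}.)} Around an embedded isolated singularity, $P\circ\psi$ is a convex graph in some direction. Hence $\psi$ maps a neighborhood of $x_j$ homeomorphically onto an open subset of the boundary of a compact convex body $B_j\subset\H^3$.
\item[(b)] {\rm(\cite{H}, \cite[\S9]{O}.)} Let a Riemann surface carry a complete conformal metric which is flat outside a compact set. Then it is a compact Riemann surface with finitely many punctures. In a coordinate $\zeta$ that takes the value $\infty$ at the $i$-th puncture, the metric is $|\zeta|^{-c_i}e^{H}|d\zeta|$, where $c_i\leq1$ and $H$ is harmonic at $\infty$.
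\item[(c)] {\rm(\cite{vH}.)} Let a map of a connected topological surface into $\R^3$ be locally a homeomorphism onto an open subset of the boundary of a convex body. If the induced length metric is complete and there is a point of strict convexity, then the map is a homeomorphism onto the boundary of a convex set.
\end{itemize}
\end{teo}

The \emph{cone angle} $\theta_j$ at $p_j$ is the total angle of the tangent cone of $B_j$. By polarity of spherical convex sets, $2\pi-\theta_j$ is the area of the set of outer normals of $B_j$ at $p_j$. We call $\sum(2\pi-\theta_j)$ the \emph{total curvature}.

\section{Canonical examples}

Throughout this section, $E=\{p_1,\dots,p_n\}$ is a set of $n\geq1$ points $p_j=(w_j,h_j)$, and
$$c\in(0,1]\cup\{2\}.$$
The total curvature will be $2\pi c$, and $c=2$ will give the compact surfaces.

\subsection{The obstacle problem}

Let $\Phi=\max_j\vp_{p_j}$. Let $\mathcal V(E,c)$ be the family of superharmonic functions $v:\C\to(-\infty,+\infty]$ such that $v\geq\Phi$ and $v+c\log|z|$ is bounded below near $\infty$. Define
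\begin{equation}
\vp=\vp_{E,c}=\inf\mathcal V(E,c),\qquad K=K(E,c)=\{p\in\H^3:\ \vp_p\leq\vp\ \text{ on }\C\},
\end{equation}
and
$$\Lambda_j=\{\vp=\vp_{p_j}\},\qquad\Lambda=\bigcup_j\Lambda_j,\qquad\Omega=\{\vp>\Phi\},\qquad\kappa_j=\int_{\Lambda_j}4e^{2\vp_{p_j}}\,dA .$$
Thus $\kappa_j$ is the area of $\Lambda_j$ as seen from $p_j$. Envelopes of this kind are standard in weighted potential theory \cite{ST}, and the translation argument below goes back to \cite{BT}. We include the proof of the properties that we need.

\begin{lem}\label{env}
\begin{itemize}
\item[(a)] $\vp$ is superharmonic, of class $C^{1,1}$, and harmonic in $\Omega$. The function $\vp+\frac c2\log(1+|z|^2)$ is bounded.
\item[(b)] Let $v\geq\Phi$ be continuous and superharmonic on $\C$ and harmonic in $\{v>\Phi\}$, with $v+c\log|z|$ bounded near $\infty$. Then $v=\vp$.
\item[(c)] $\Lambda_j=X^{-1}(p_j)$, where $X$ is the Epstein map of $\vp$. In particular the $\Lambda_j$ are disjoint. Moreover,
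\begin{equation}\label{mass}
-\Delta\vp=\sum_j4e^{2\vp_{p_j}}{\bf 1}_{\Lambda_j},\qquad\sum_j\kappa_j=2\pi c .
\end{equation}
\item[(d)] Each $\kappa_j$ is a continuous function of $(p_1,\dots,p_n,c)$.
\end{itemize}
\end{lem}
\begin{proof}
(a) For large $C$, the function $C-\frac c2\log(1+|z|^2)$ lies in $\mathcal V=\mathcal V(E,c)$. For $v\in\mathcal V$, the minimum principle gives $v+c\log|z|\geq\min_{|z|=1}\Phi$ on $|z|\geq1$. This proves the boundedness.

Let $A=\max h_j^{-2}$. By (\ref{basic}), $\Phi+A|z|^2$ is convex. So for $v_1,v_2\in\mathcal V$ and $a\in\C$, the function $\frac12(v_1(z+a)+v_2(z-a))+A|a|^2$ lies in $\mathcal V$. Taking infima, we see that the locally bounded function $\vp+A|z|^2$ is midpoint convex, hence convex and continuous. Being a continuous infimum of superharmonic functions, $\vp$ is superharmonic. From $D^2\vp\geq-2A\,{\rm Id}$ and $\Delta\vp\leq0$ we get $\|D^2\vp\|\leq2A$. Finally, the Poisson modification of $\vp$ in a small disc of $\Omega$ still lies in $\mathcal V$, so it equals $\vp$.

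(b) The function $v-\vp$ is non-negative, and it is subharmonic where it is positive. So it is a bounded subharmonic function on $\C$, hence a constant. If the constant were positive, $v$ would be harmonic on $\C$ and tend to $-\infty$, which is impossible.

(c) At a point of $\Lambda_j$ the function $\vp-\vp_{p_j}\geq0$ vanishes together with its gradient, so $X=p_j$ there. The converse is clear. As this gradient is Lipschitz, the Hessian of $\vp-\vp_{p_j}$ vanishes almost everywhere on $\Lambda_j$. This gives $\Delta\vp$. The mean $m(s)$ of $\vp$ on the boundary of a disc $D_s$ of fixed center and radius $s$ satisfies
\begin{equation}\label{mean}
s\,m'(s)=\frac1{2\pi}\int_{D_s}\Delta\vp\,dA .
\end{equation}
Since $m(s)=-c\log s+O(1)$ as $s\to\infty$, the total mass is $2\pi c$.

(d) The bounds in (a) are locally uniform in the data. If $(E_k,c_k)\to(E,c)$, every subsequential limit of $\vp_{E_k,c_k}$ satisfies the hypotheses of (b), so $\vp_{E_k,c_k}\to\vp$ locally uniformly. A point outside $\Lambda_j$ is then eventually outside the corresponding set for $(E_k,c_k)$. By Fatou's lemma, each $\kappa_j$ is upper semicontinuous. Their sum is continuous, so each of them is continuous.
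\end{proof}

If $c\leq1$, the construction commutes with the isometries that fix $\infty$. Moreover $\Lambda$ is compact, so $\vp+c\log|z|$ is harmonic at $\infty$ and, for some $b\in\R$,
\begin{equation}\label{asym}
\vp=-c\log|z|+b+o(1),\qquad\vp_z=-\frac c{2z}+O(|z|^{-2}),\qquad\vp_{zz}=\frac c{2z^2}+O(|z|^{-3}).
\end{equation}
If $c=2$, the growth condition follows from $v\geq\Phi$. By the removable singularity theorem, $\mathcal V(E,2)$ consists of the metrics on $\C_\infty$ which dominate $e^{\Phi}|dz|$ and are superharmonic in every chart. So the construction commutes with all isometries, and $e^{\vp}|dz|$ is a $C^{1,1}$ metric on $\C_\infty$.

We write $Z=\C$ if $c\leq1$ and $Z=\C_\infty$ if $c=2$. From now on $X$ is defined on $Z$, and $\Lambda_j$ and $\Omega$ are subsets of $Z$.

\subsection{Rotational examples}

Take $E=\{(0,1)\}$, $c\leq1$ and $r^2=c/(2-c)$. The function $-\log(1+|z|^2)$ is concave in $\log|z|$, with slope $-c$ at $|z|=r$. So Lemma \ref{env}(b) gives
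$$\vp=-\log(1+|z|^2)\ \text{ if }|z|\leq r,\qquad\vp=-\log(1+r^2)-c\log\frac{|z|}r\ \text{ if }|z|\geq r .$$
On $|z|>r$ one finds $|\mu|=(|z|/r)^{2c-2}$. For $c<1$, $X$ parametrizes the rotational surface known as the half hourglass \cite{GMM}, \cite{KUY}, with cone angle $2\pi(1-c)$. For $c=1$ it collapses to a vertical ray.

\subsection{Examples with prescribed singular points}

We call $(E,c)$ \emph{degenerate} if $c=1$ and $E$ lies in a vertical geodesic, or if $c=2$ and $E$ lies in a geodesic.

\begin{lem}\label{convex}
\begin{itemize}
\item[(a)] $K$ is closed and convex and contains $E$. If $c=2$, it is compact. If $c\leq1$, it contains the upward vertical ray from each of its points, and its only ideal point is $\infty$.
\item[(b)] If $c\leq1$ and $\lim_{z\to\infty}2|z|e^{\vp(z)}>1$, then $K$ meets every vertical line. This holds in particular when $c<1$.
\item[(c)] $K$ lies in a geodesic if and only if $(E,c)$ is degenerate.
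\end{itemize}
\end{lem}
\begin{proof}
(a) Given two points of $K$, change coordinates so that they are $p=(0,s_1)$ and $q=(0,s_2)$, with $s_1<s_2$. The function $\vp$ is still superharmonic on $\C$; if $c\leq1$, it takes the value $+\infty$ at the former point at infinity. On the circles $|z|=s_1$ and $|z|=s_2$, the inequalities $\vp\geq\vp_p$ and $\vp\geq\vp_q$ say that $\vp\geq-\log(2|z|)$. By the minimum principle, this holds on the annulus between them. Let $s_1\leq s\leq s_2$. Then $\vp_{(0,s)}$ is at most $-\log(2|z|)$ on the annulus, at most $\vp_p$ on $|z|\leq s_1$, and at most $\vp_q$ on $|z|\geq s_2$. Hence $(0,s)\in K$.

If $c\leq1$ and $(w,s_1)\in K$, the same argument applies in the original coordinates to the region $|z-w|\geq s_1$, because $\vp+\log|z-w|$ is bounded below there. It gives the upward ray. Finally, $(w,h)\in K$ implies $-\log h\leq\vp(w)$, so $K$ has no ideal point in $\C$. For $c=2$, by invariance, it has none at all.

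(b) Fix $w$. We have $\vp(z)\geq-\log(2|z-w|)$ outside some disc, and $\vp\geq-\log h$ on that disc if $h$ is large. Then $(w,h)\in K$ by (\ref{basic}).

(c) If $K$ lies in a geodesic, the pair is degenerate by (a) and (b). If the pair is degenerate, we may assume that all $w_j=0$. Then $-\log(2|z|)\in\mathcal V(E,c)$, so each $(w,h)\in K$ satisfies $2h|z|\leq|z-w|^2+h^2$ for all $z$. On the circle $|z-w|=h$ this reads $|z|\leq h$, which forces $w=0$.
\end{proof}

The next proposition is the central step. It says that $\vp=\max_{p\in K}\vp_p$.

\begin{pro}\label{support}
We have $X(Z)=\partial K$. For $p\in\partial K$, the set $X^{-1}(p)$ consists of the endpoints of the outer normals of $K$ at $p$. Moreover, $|\mu|\leq1$ in $\Omega$.
\end{pro}
\begin{proof}
For distinct $z,\zeta\in\C$, consider the symmetric function
$$M(z,\zeta)=e^{-\vp(z)-\vp(\zeta)}\left|\frac{\vp_z(z)-\vp_z(\zeta)}{z-\zeta}-\vp_z(z)\vp_z(\zeta)\right| .$$
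Use (\ref{null}) and (\ref{epstein}) to compute the product of the vectors $X+N$ at $z$ and $\zeta$, and subtract that of the vectors $X-N$. The result is
\begin{equation}\label{two}
\la X(z),N(\zeta)\ra+\la X(\zeta),N(z)\ra=e^{\vp(z)+\vp(\zeta)}|z-\zeta|^2\big(M(z,\zeta)^2-1\big).
\end{equation}

We claim that $M\leq1$. If $z\in\Lambda$, then $X(z)\in K$ maximizes $q\mapsto\vp_q(z)$ on $K$, so $N(z)$ is an outer normal by Lemma \ref{half}. Thus (\ref{two}) proves the claim when both points lie in $\Lambda$.

Now fix any $\zeta\in\C$. The function $M(\cdot,\zeta)$ is continuous on $\C\setminus\{\zeta\}$. It is subharmonic off $\Lambda$, where it is locally the modulus of a holomorphic function. It is bounded near $\zeta$, because $\vp_z$ is Lipschitz. It is also bounded near $\infty$. Indeed, $e^{-\vp(z)}=O(|z|^c)$. If $c\leq1$, the expression inside the modulus is $O(|z|^{-1})$ by (\ref{asym}). If $c=2$, then $\vp_z=-1/z+O(|z|^{-2})$ since the metric is $C^1$ at $\infty$; the terms of order $1/z$ cancel, and the expression is $O(|z|^{-2})$.

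Suppose that $M(\cdot,\zeta)\leq1$ on $\Lambda$. Then $\max\{M(\cdot,\zeta),1\}$ is a bounded subharmonic function on $\C\setminus\{\zeta\}$, hence a constant. The constant is $1$, because $\Lambda$ has positive area. We apply this first to $\zeta\in\Lambda$. By symmetry, the supposition then holds for every $\zeta$, and the claim follows. Letting $\zeta\to z\in\Omega$, we obtain $|\mu|\leq1$.

Next we show that $p=X(z)$ lies in $K$. The function $\vp_p-\vp$ attains its maximum $t\geq0$ at some $\zeta\in Z$. When $c=2$ we may assume that $z$ and $\zeta$ are finite. Suppose that $t>0$, so that $\zeta\neq z$. As $\vp_p$ and $\vp+t$ agree to first order at $\zeta$,
$$p=\cosh t\,X(\zeta)+\sinh t\,N(\zeta).$$
The unit vector at $p$ pointing to $\zeta$ is $T=\sinh t\,X(\zeta)+\cosh t\,N(\zeta)$. It differs from $N(z)$, and $X(\zeta)=\cosh t\,p-\sinh t\,T$. So the left-hand side of (\ref{two}) equals $\sinh t\,(1-\la T,N(z)\ra)>0$, contrary to $M\leq1$. Hence $t=0$ and $p\in K$. By Lemma \ref{half}, $N(z)$ is an outer normal, and in particular $p\in\partial K$.

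Conversely, each $p\in\partial K$ has an outer normal. The endpoint $z$ of any such normal lies in $Z$, by Lemma \ref{convex}(a). Lemma \ref{half} gives $\vp(z)=\vp_{X(z)}(z)\leq\vp_p(z)$. Since $\vp_p\leq\vp$, we conclude that $X(z)=p$.
\end{proof}

\begin{teo}\label{canonical}
If $(E,c)$ is not degenerate, then $S(E,c)=\partial K(E,c)$ is a complete embedded convex flat surface with isolated singularities. These are exactly the points $p_j$ with $\kappa_j>0$, and the cone angle at such a point is $2\pi-\kappa_j\in(0,2\pi)$. If $c=2$, the surface is a topological sphere. If $c\leq1$, it is a graph over the whole of $\C$.
\end{teo}
\begin{proof}
By (\ref{mass}) and Lemma \ref{env}(b), deleting the points with $\kappa_j=0$ changes neither $\vp$ nor $K$. By Lemma \ref{convex}(c) the pair stays non-degenerate. So we assume that all $\kappa_j>0$. The set $\Omega$ is not empty: this is clear for $c\leq1$, and for $c=2$ the $n\geq3$ disjoint non-empty closed sets $\Lambda_j$ cannot cover $\C_\infty$.

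We first prove that $|\mu|<1$ in $\Omega$. Otherwise $|\mu|\equiv1$ on a component $U$ of $\Omega$. In a small disc of $U$ write $\vp=\Re f$ with $f$ holomorphic, and let $d\tau=e^fdz$. The Schwarzian derivative $\{\tau,z\}$ equals $2(\vp_{zz}-\vp_z^2)$. So $\{z,\tau\}$ has modulus $2$ and is constant. After multiplying $\tau$ by a unimodular number, $\{z,\tau\}=-2$. Then $s=e^{2\tau}$ is a M\"obius function of $z$, and $e^{\vp}|dz|=|ds|/(2|s|)$. We use $s$ as the coordinate on $\C_\infty$. By analytic continuation the last formula holds in $U$, and so $X(s)=(0,|s|)$ in $U$.

Take $s_0\in U$ and let $\Gamma=Z\cap\{|s|=|s_0|\}$, a circle with at most one point removed. On $\Gamma\cap U$ the map $X$ takes a constant value $p\notin E$. Limit points of $\Gamma\cap U$ in $\Gamma$ are also mapped to $p$, so they lie in $\Omega$, and hence in $U$. As $\Gamma$ is connected, $\Gamma\subset U$. Then the outer normals of $K$ at $p$ contain a great circle, and $K$ lies in a geodesic. This contradicts Lemma \ref{convex}(c).

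By Theorem \ref{rep}, $X$ immerses $\Omega$ as a flat surface contained in $K$. So $K$ does not lie in a plane, and it has interior points. Therefore $\partial K$ is a topological surface, and the outer normals at each of its points form a connected compact subset of an open hemisphere. In particular $\kappa_j<2\pi$. For $p\in\partial K\setminus E$, the set $X^{-1}(p)\subset\Omega$ is connected and discrete, so it is a point. By invariance of domain, $X:\Omega\to\partial K\setminus E$ is a homeomorphism, and $\partial K\setminus E$ is an analytic flat surface. At $p_j$ the outer normals have area $\kappa_j>0$, so $\partial K$ is not $C^1$ there and has cone angle $2\pi-\kappa_j$. The surface is complete because it is closed in $\H^3$. For $c=2$ it bounds a compact convex body.

Let $c=1$. Near $\infty$, $|\mu|$ is the modulus of a function which is holomorphic at $\infty$, and $|\mu|(\infty)=e^{-2b}/4$ by (\ref{asym}). The maximum principle gives $2e^b>1$. So Lemma \ref{convex}(b) applies for every $c\leq1$, and $K=\{h\geq f(w)\}$ for some $f:\C\to(0,\infty)$. As $P(K)$ is convex, $|w|^2+f^2$ is a convex function on $\C$. Thus $f$ is continuous and $\partial K$ is its graph.
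\end{proof}

We call the surfaces $S(E,c)$ the \textbf{canonical examples}. We say that a non-degenerate pair $(E,c)$ is \emph{admissible} if
\begin{equation}\label{adm}
p_j\notin K(E\setminus\{p_j\},c)\qquad\text{for all }j,
\end{equation}
where $K(\emptyset,c)=\emptyset$.

\begin{pro}\label{criterion}
A non-degenerate pair $(E,c)$ is admissible if and only if all $\kappa_j>0$, that is, if and only if $E$ is the singular set of $S(E,c)$. The pair $(E,2)$ is admissible if $E$ consists of three non-collinear points, or of $n\geq3$ points of a metric sphere.
\end{pro}
\begin{proof}
The case $n=1$ is trivial. Let $n\geq2$ and $E'=E\setminus\{p_j\}$. If $\kappa_j=0$, then $\vp_{E,c}=\vp_{E',c}$ by Lemma \ref{env}(b), so $p_j\in K(E',c)$. If $p_j\in K(E',c)$, then $\vp_{E',c}\in\mathcal V(E,c)$ and the two envelopes again coincide. Applying (\ref{mass}) to $E$ and to $E'$, we get $\kappa_j=0$.

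Three non-collinear points satisfy (\ref{adm}) by Lemma \ref{convex}(c). Let $E$ lie on the sphere of center $o$ and radius $R$. It lies in no geodesic, as $n\geq3$. The function $v=\vp_o+R$ belongs to $\mathcal V(E,2)$, so $\vp_{p_j}\leq\vp\leq v$. Both inequalities are equalities at the endpoint $z_j$ of the ray from $o$ through $p_j$. If $\kappa_j=0$, then $\vp$ is harmonic near $z_j\in\Lambda_j$. So $v-\vp$ is strictly superharmonic near $z_j$ and has a minimum there, which is impossible.
\end{proof}

\subsection{Examples with prescribed cone angles}

We now let the points slide along vertical lines, following the monotone method that Alexandrov used for convex polyhedra with vertices on given rays \cite{A}.

Fix $n\geq2$, distinct points $w_1,\dots,w_n\in\C$, and $c\leq1$. For ${\bf h}=(h_1,\dots,h_n)\in(0,\infty)^n$, let $E({\bf h})$ be the set of points $(w_j,h_j)$. The pair $(E({\bf h}),c)$ is never degenerate. We denote the associated objects by $\vp^{\bf h}$, $\Lambda_j({\bf h})$ and $\kappa_j({\bf h})$.

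Suppose that ${\bf h}'\leq{\bf h}$ in each component. By Lemma \ref{convex}(a), $E({\bf h})\subset K(E({\bf h}'),c)$, so $\vp^{{\bf h}'}\in\mathcal V(E({\bf h}),c)$. Therefore $\vp^{\bf h}\leq\vp^{{\bf h}'}$, and
\begin{equation}\label{mono}
\Lambda_j({\bf h}')\subset\Lambda_j({\bf h}),\quad\kappa_j({\bf h}')\leq\kappa_j({\bf h})\qquad\text{whenever }h_j'=h_j .
\end{equation}

\begin{pro}\label{exist}
Given $a>0$ and $k_1,\dots,k_n>0$ with $\sum k_j=2\pi c$, there is ${\bf h}$ such that $h_1=a$ and $\kappa_j({\bf h})=k_j$ for all $j$.
\end{pro}
\begin{proof}
Let $p_1=(w_1,a)$ and
$$\mathcal A=\{{\bf h}:\ h_1=a,\ \ \kappa_j({\bf h})\leq k_j\ \text{ for }j\geq2\}.$$
By Lemma \ref{env}(d), $\mathcal A$ is closed in $(0,\infty)^n$.

\emph{The set $\mathcal A$ is not empty.} Take ${\bf h}=(a,T,\dots,T)$ with $T\to\infty$, and let $\vp^0=\vp_{\{p_1\},c}$. The point $(w_1,T)$ lies in $K(\{p_1\},c)$, and its distance to the points $(w_j,T)$ is at most some $\varepsilon_T\to0$. Hence $\vp^0\leq\vp^{\bf h}\leq\vp^0+\varepsilon_T$. Let $0\leq\chi\leq1$ be a smooth function with compact support, equal to $1$ on the support of $\Delta\vp^0$. For large $T$ and $j\geq2$, we have $\vp_{p_j}\leq-\log T<\vp^0$ on the support of $\chi$, which therefore misses $\Lambda_j({\bf h})$. Thus
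$$\kappa_1({\bf h})\geq-\int\vp^{\bf h}\Delta\chi\,dA\longrightarrow-\int\vp^0\Delta\chi\,dA=2\pi c ,$$
and $\kappa_j({\bf h})\to0$ for $j\geq2$.

\emph{The heights are bounded away from zero on $\mathcal A$.} Let ${\bf h}\in\mathcal A$ and $j\geq2$. The constants below do not depend on ${\bf h}$. By (\ref{mass}), $\kappa_1({\bf h})\geq k_1$, while $-\Delta\vp^{\bf h}\leq4/a^2$ on $\Lambda_1({\bf h})$. Define $r>0$ by $4\pi r^2/a^2=k_1/2$. The part of $\Lambda_1({\bf h})$ outside the disc $D(w_j,r)$ carries mass at least $k_1/2$. So the mass of $-\Delta\vp^{\bf h}$ in this disc is at most $2\pi(1-\eta)$, where $\eta=k_1/(4\pi)$.

Let $m(s)$ be the mean of $\vp^{\bf h}$ on $|z-w_j|=s$. From $\vp^{\bf h}\geq\vp_{p_j}$ we get $m(h_j)\geq-\log(2h_j)$. If $h_j<r$, then (\ref{mean}) yields
\begin{equation}\label{lower}
m(r)\geq-\log(2h_j)-(1-\eta)\log(r/h_j)=-\eta\log h_j-C_1 .
\end{equation}
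On the other hand, $\Lambda_1({\bf h})$ has area at least $k_1$ as seen from $p_1$, so it contains a point $z_1$ of a fixed disc. Choose a fixed radius $R$ with $D(w_j,r)\subset D(z_1,R)$. The mean of $\vp^{\bf h}$ over $D(z_1,R)$ is at most $\vp^{\bf h}(z_1)\leq-\log a$, and $\vp^{\bf h}\geq\vp_{p_1}\geq-C_2$ on that disc. Since $m$ is non-increasing, it follows that
$$\pi r^2m(r)\leq\int_{D(w_j,r)}\vp^{\bf h}\,dA\leq C_3 .$$
With (\ref{lower}), this bounds $h_j$ from below.

Consequently $\sum h_j$ attains its minimum on $\mathcal A$ at some ${\bf h}$. Suppose that $\kappa_j({\bf h})<k_j$ for some $j\geq2$, and lower $h_j$ slightly. This inequality persists by continuity, and the other $\kappa_i$ do not increase, by (\ref{mono}). This contradicts minimality. So $\kappa_j({\bf h})=k_j$ for $j\geq2$, and then also for $j=1$.
\end{proof}

\section{Characterizations}

We first show that there are no other surfaces. The use of the metric at infinity together with Huber's theorem to prove embeddedness follows the treatment of smooth non-negatively curved surfaces by Bonini, Ma and Qing \cite{BMQ}. For embedded surfaces, convexity and the graph property were obtained in \cite[Section 2]{CMM}.

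\begin{teo}\label{structure}
Let $\psi:\Sigma\to\H^3$ be a complete flat immersion with $n\geq1$ embedded isolated singularities, and let $E$ be its singular set. Then $\psi$ is an embedding. If $\Sigma$ is compact, then $\psi(\Sigma)=S(E,2)$. Otherwise $\psi(\Sigma)$ has exactly one ideal point and, when this point is placed at $\infty$, $\psi(\Sigma)=S(E,c)$ for some $c\in(0,1]$. In both cases the pair is admissible.
\end{teo}
\begin{proof}
\emph{Step 1: filling in the singularities.} By Theorem \ref{known}(a), $\psi$ maps disjoint open neighborhoods $U_j$ of the $x_j$ homeomorphically onto open sets $V_j\subset\partial B_j$. Put
$$\vp^j(z)=\max_{q\in B_j}\vp_q(z).$$
Horoballs are strictly convex, so the maximum is attained at a unique point $\pi_j(z)$. It depends continuously on $z\in\C_\infty$. By Lemma \ref{half}, $\pi_j(z)=p$ if and only if the unit vector $N$ at $p$ pointing to $z$ is an outer normal of $B_j$. In that case
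$$\vp_p\leq\vp^j\leq-\log\la N,\ell(\cdot)\ra$$
near $z$, with equalities at $z$. These two barriers have locally uniform $C^2$ bounds, on discs of locally uniform radius. So $\vp^j$ is locally $C^{1,1}$, and $\pi_j$ is its Epstein map.

Let $W_j=\pi_j^{-1}(V_j)$ and $L_j=\pi_j^{-1}(p_j)$. The set $L_j$ is compact and connected. The Gauss map $g$ of Theorem \ref{rep} identifies $U_j\setminus\{x_j\}$ with $W_j\setminus L_j$, and $\vp^j$ is harmonic there. As in Lemma \ref{env}(c),
\begin{equation}\label{local}
-\Delta\vp^j=4e^{2\vp_{p_j}}{\bf 1}_{L_j}\qquad\text{in }W_j .
\end{equation}
Moreover, $L_j$ has positive area. If not, $\vp^j$ would be harmonic in $W_j$, with $|\mu|<1$ on a dense subset, and hence everywhere by the maximum principle. Then $\pi_j$ would be an immersion, $L_j$ a point, and $V_j$ smooth at $p_j$.

Glue the $W_j$ to $\Sigma\setminus\{x_1,\dots,x_n\}$ by means of $g$. We obtain a connected surface $\widehat\Sigma$, with a proper map onto $\Sigma$ that collapses $L_j$ to $x_j$. The Gauss map extends to a local homeomorphism $g:\widehat\Sigma\to\C_\infty$, and we give $\widehat\Sigma$ the complex structure that makes it holomorphic. The functions $\vp^j$ and the harmonic functions of Theorem \ref{rep} define a conformal metric $d\rho=e^{\vp}|dg|$ of class $C^{1,1}$ on $\widehat\Sigma$. It is flat outside the compact set $\bigcup L_j$, and its total curvature is positive by (\ref{local}). By (\ref{metric}), the length element of $\psi$ is at most $2\,d\rho$ outside $\bigcup L_j$. So $d\rho$ is complete.

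\emph{Step 2: $g$ is injective.} By Theorem \ref{known}(b), $\widehat\Sigma$ is a compact surface $\overline\Sigma$ with finitely many punctures. The Gauss--Bonnet formula gives its total curvature as
$$2\pi\Big(\chi(\overline\Sigma)-\sum_i(2-c_i)\Big),\qquad\text{where }2-c_i\geq1 .$$
As this is positive, $\overline\Sigma$ is a sphere and there is at most one puncture. If there is none, $g$ is a covering of $\C_\infty$, hence biholomorphic, and we put $c=2$.

If there is one, then $\widehat\Sigma=\C$ and $d\rho=e^v|d\zeta|$, where $v+c\log|\zeta|$ is harmonic at $\infty$ and $0<c\leq1$. Outside $\bigcup L_j$, the relation $v=\vp\circ g+\log|g'|$ gives
$$\tfrac12\{g,\zeta\}=v_{\zeta\zeta}-v_\zeta^2-(\vp_{zz}-\vp_z^2)\,g'^2 .$$
The first two terms on the right are $O(|\zeta|^{-2})$. The last has modulus $|\mu|e^{2v}\leq e^{2v}=O(|\zeta|^{-2c})$. Since $g$ is locally injective, $\{g,\zeta\}$ is entire, and so it vanishes. Thus $g$ is a M\"obius map, and after an isometry of $\H^3$ we have $g(\zeta)=\zeta$.

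In both cases, $\vp$ is now a continuous superharmonic function on $\C$, harmonic outside $\bigcup L_j$, with $\vp+c\log|z|$ bounded near $\infty$. Its Epstein map satisfies $X(Z)=\psi(\Sigma)$.

\emph{Step 3: $\vp$ solves the obstacle problem.} If $c\leq1$, then $\vp$ satisfies (\ref{asym}), so the height $e^{\vp}/(e^{2\vp}+|\vp_z|^2)$ of $X(z)$ is comparable to $|z|^c$ for large $z$. Hence $P\circ\psi$ is proper in both cases, and its length metric is complete. It is locally convex, and strictly convex at the regular points. By Theorem \ref{known}(c), it is a homeomorphism onto the boundary of a convex set. This boundary has no planar pieces, so each of its local support planes is a global one.

Therefore $\psi$ is an embedding and $\la p_j,N(z)\ra\leq0$ for all $j$ and $z$. By Lemma \ref{half}(a), $\vp\geq\vp_{p_j}$ on $\C$, with equality on $L_j$. Lemma \ref{env}(b) now gives $\vp=\vp_{E,c}$, and Proposition \ref{support} gives $\psi(\Sigma)=\partial K(E,c)$. The pair is non-degenerate by Lemma \ref{convex}(c), and admissible by Proposition \ref{criterion}.
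\end{proof}

\begin{cor}\label{position}
Let $E\subset\H^3$ be a set of $n\geq1$ points. Among the complete flat surfaces with embedded isolated singularities and singular set $E$:
\begin{itemize}
\item[(a)] There is at most one compact surface, and it exists if and only if $(E,2)$ is admissible. Such sets $E$ form an open subset of $(\H^3)^n$, which is non-empty exactly when $n\geq3$.
\item[(b)] There is at most one with ideal point $\infty$ and total curvature $2\pi c$. It exists if and only if $0<c\leq1$ and $(E,c)$ is admissible.
\end{itemize}
\end{cor}
\begin{proof}
Combine Theorems \ref{canonical} and \ref{structure} with Proposition \ref{criterion} and Lemma \ref{env}(c),(d).
\end{proof}

In the non-compact case, the admissibility condition can be replaced by free parameters.

\begin{teo}\label{main}
Let $w_1,\dots,w_n\in\C$ be $n\geq1$ distinct points, let $a>0$, and let $(\theta_1,\dots,\theta_n)$ belong to
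$$\Theta_n=\Big\{\theta\in(0,2\pi)^n:\ \sum_j(2\pi-\theta_j)\leq2\pi\Big\}.$$
There is exactly one complete flat graph $h=f(w)$ over $\C$ such that $f(w_1)=a$ and its singularities are the points over $w_1,\dots,w_n$, with cone angles $\theta_1,\dots,\theta_n$.

Conversely, every non-compact complete flat immersion in $\H^3$ with $n$ embedded isolated singularities is an embedding whose image is congruent to one of these graphs.
\end{teo}
\begin{proof}
The converse follows from Theorems \ref{structure} and \ref{canonical} and from (\ref{mass}).

Put $k_j=2\pi-\theta_j$ and $2\pi c=\sum k_j$. An entire graph has $\infty$ as an ideal point. So, by the same theorems, the graphs in the statement are exactly the surfaces $S(E({\bf h}),c)$ with
\begin{equation}\label{system}
h_1=a,\qquad\kappa_j({\bf h})=k_j\quad\text{for all }j .
\end{equation}
For $n=1$ we have $c<1$, and the half hourglass is the only solution. For $n\geq2$ a solution exists by Proposition \ref{exist}, and we must show that it is unique.

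Let ${\bf h}$ and ${\bf h}'$ solve (\ref{system}), and let ${\bf h}''$ be their componentwise minimum. By (\ref{mono}), $\kappa_j({\bf h}'')\leq k_j$ for every $j$. The sums agree, so ${\bf h}''$ is also a solution. We may therefore assume that ${\bf h}'\leq{\bf h}$.

Suppose that $J=\{j:h_j'<h_j\}$ is not empty, and note that $1\notin J$. For $i\notin J$, the sets $\Lambda_i({\bf h}')\subset\Lambda_i({\bf h})$ have the same visual area, so they differ by a null set. By (\ref{mass}), the non-negative function $\vp^{{\bf h}'}-\vp^{\bf h}$ is then superharmonic in
$$G=\C\setminus\bigcup_{j\in J}\Lambda_j({\bf h}).$$
It vanishes on the non-empty set $\Lambda_1({\bf h}')\subset G$, and hence on a whole component of $G$. Since $G\neq\C$, this component has a boundary point $z\in\Lambda_j({\bf h})$ for some $j\in J$. Thus $\vp_{(w_j,h_j)}$ touches $\vp^{{\bf h}'}$ from below at $z$. By Proposition \ref{support}, $(w_j,h_j)$ lies on $S(E({\bf h}'),c)$. So does the singular point $(w_j,h_j')$, and this is impossible for a graph.
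\end{proof}

Let $\mathcal M_n$ be the space of non-compact complete flat surfaces with $n$ labelled embedded isolated singularities, up to orientation preserving isometries of $\H^3$. We place the ideal point at $\infty$ and give $\mathcal M_n$ the quotient topology coming from the data $(p_1,\dots,p_n,c)$. Let $\mathcal C_n$ be the space of $n$-tuples of distinct points of $\C$.

\begin{cor}\label{moduli}
For $n\geq2$, $\mathcal M_n$ is homeomorphic to $\big(\mathcal C_n/{\rm Isom}^+(\C)\big)\times\Theta_n$. In particular, it is a connected manifold with boundary of dimension $3n-3$, and its boundary consists of the surfaces of total curvature $2\pi$.
\end{cor}
\begin{proof}
By Lemma \ref{env}(d), the admissible data $({\bf w},{\bf h},c)$ form an open subset of $\mathcal C_n\times(0,\infty)^n\times(0,1]$, and the map $({\bf w},{\bf h},c)\mapsto({\bf w},\theta,h_1)$ is continuous on it. By Theorem \ref{main}, this map is a bijection onto $\mathcal C_n\times\Theta_n\times(0,\infty)$. Both spaces are $(3n+1)$-manifolds with boundary, and the boundaries correspond. Invariance of domain, applied to their doubles, shows that the map is a homeomorphism. It commutes with the isometries $(w,h)\mapsto(\alpha w+\beta,|\alpha|h)$. Normalizing $h_1=1$ leaves those with $|\alpha|=1$, and these act freely and properly on $\mathcal C_n$.
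\end{proof}

\begin{remark}\label{correction}
For $n=2$ we obtain a three-parameter family, with coordinates $|w_1-w_2|/h_1>0$ and $\theta_1,\theta_2<2\pi$, subject only to $\theta_1+\theta_2\geq2\pi$. In the examples of \cite[Proposition 3.1]{CMM}, written in the notation of that paper, $u-\frac12\log|z-z_0|$ is harmonic at the end $z_0$, and $g'(z_0)\neq0$. So their metric at infinity $e^{-2u}|dg|$ is asymptotic to a multiple of $|dz|/|z-z_0|$. This means that $c=1$, that is, $\theta_1+\theta_2=2\pi$. Hence \cite[Theorem 4.2]{CMM} omits all the surfaces with $\theta_1+\theta_2>2\pi$. They are lost in the last part of its proof, where the coefficient of $\log|z-z_0|$ in $u$ is taken to be $1/2$. In general this coefficient is $1-c/2$.
\end{remark}

\end{document}
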